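\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\dl}{\,d\lambda_p}
\newcommand{\tr}{\hat p\cdot\nabla_x}
\allowdisplaybreaks

\begin{document}
\title[The relativistic quantum Boltzmann equation: a short proof]
{A short proof of global existence for the relativistic quantum
Boltzmann equation near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic quantum Boltzmann equation, bosons, fermions,
hypocoercivity, global existence}

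\begin{abstract}
Bae, Jang and Yun proved that the relativistic quantum Boltzmann equation on
the torus has a unique global classical solution near a Bose--Einstein or
Fermi--Dirac equilibrium, and that this solution relaxes exponentially. In
this paper, we give a short and self-contained proof under the same
hypotheses. Three elementary integral bounds control the whole collision
operator, Plancherel's theorem in space and time replaces the macroscopic
equations, and a single contraction gives the global solution. We also show
that the $L^2$ stability estimate, originally stated with prefactor $1$, holds
with any prefactor larger than $1$ and is false with prefactor $1$.
\end{abstract}

\maketitle

\section{Introduction}
The distribution function $F(x,p,t)$ of a relativistic gas of identical bosons
($\tau=1$) or fermions ($\tau=-1$) obeys
\begin{equation}\label{RQBE}
\partial_tF+\tr F=Q(F),\qquad F(x,p,0)=F_0(x,p),
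\end{equation}
for $(x,p,t)\in\T^3\times\R^3\times[0,\infty)$, with the collision operator
\begin{equation}\label{Q}
Q(F)=\int_{\R^3}\!dq\int_{\Sph}\!dw\;\vm\sigma
\big[F'F'_*(1+\tau F)(1+\tau F_*)-FF_*(1+\tau F')(1+\tau F'_*)\big].
\end{equation}
Here and below, $u,u_*,u',u'_*$ are the values of a function $u$ at the
incoming momenta $p,q$ and the outgoing momenta $p',q'$, in this order. The
other symbols are defined in Sections \ref{sec:not} and \ref{sec:ker}.

\subsection{Motivations and a brief history}
For the relativistic equation without quantum effects, the linearized operator
was analyzed by Dudy\'nski and Ekiel-Je\.zewska \cite{DE}. Global solutions
near equilibrium were obtained by Glassey and Strauss \cite{GS} for hard
potentials and by Strain \cite{S1} for soft potentials. Escobedo, Mischler and
Valle \cite{EMV} determined the relativistic quantum equilibria. For the
Newtonian quantum equation near equilibrium, see Ouyang and Wu \cite{OW} and
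Li \cite{Li}.

The closest work is that of Bae, Jang and Yun \cite{BJY}, whose main theorem
we reprove. We know of no other proof of it. They expand the nonlinearity into
ten terms and estimate the hardest ones by means of four-dimensional
integrals, an explicit Lorentz transformation and Bessel function identities.
They refer to \cite{DE,S1} for the compactness and coercivity properties of the
linearized operator. They then construct a local solution and continue it by
the energy method of Guo \cite{G1,G2}, using a fourteen-moment system. Our
purpose is to show that all of this can be replaced by a few direct arguments.
Apart from textbook analysis, the only result we quote is the identity
\eqref{measure} between the two usual forms of the collision integral.

\subsection{Notations}\label{sec:not}
The physical constants are set to $1$, and $\T^3=(\R/2\pi\mathbb Z)^3$; another
period would only change constants. Let $p^0=\sqrt{1+|p|^2}$,
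$p^\mu=(p^0,p)$, $\hat p=p/p^0$, and
\[
s=(p^0+q^0)^2-|p+q|^2=2(p^0q^0-p\cdot q+1),\qquad g=\sqrt{s-4},\qquad
\vm=\frac{g\sqrt s}{p^0q^0}.
\]
With $\gamma=(p^0+q^0)/\sqrt s$, the outgoing momenta and energies are
\cite[Corollary 2]{S2}
\begin{equation}\label{com}
\begin{split}
p',\,q'&=\frac{p+q}2\pm\frac g2\Big(w+(\gamma-1)(p+q)
\frac{(p+q)\cdot w}{|p+q|^2}\Big),\\
p'^0,\,q'^0&=\frac{p^0+q^0}2\pm\frac{g}{2\sqrt s}\,(p+q)\cdot w.
\end{split}
\end{equation}
In the center-of-momentum frame all four momenta have length $g/2$, and $w$ is
the direction of $p'$. The scattering angle $\theta\in[0,\pi]$ is the angle
between $p$ and $p'$ in that frame. Since $1+|p||q|\le p^0q^0$ and $s$ is
unchanged by the collision,
\begin{equation}\label{sg}
g^2\le s\le4\min\{p^0q^0,\,p'^0q'^0\},\qquad \vm\le4.
\end{equation}
We write $C$ for a generic positive constant, and $A\approx B$ for
$B/C\le A\le CB$.

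\subsection{Hypothesis on the collision kernel}\label{sec:ker}
As in \cite{BJY}, the cross section is $\sigma=g\sin\theta$. Computing the
Lorentz invariant $|p-p'|^2-(p^0-p'^0)^2$ in the center-of-momentum frame gives
$g^2\sin^2(\theta/2)$. Therefore
\begin{equation}\label{half}
\sigma\le2g\sin(\theta/2)\le2|p-p'|.
\end{equation}
This use of the half angle is taken from \cite{BJY}.

\subsection{Conservation laws}
For fixed $p$, we regard $d\lambda_p=\vm\sigma\,dw\,dq$ as a measure on the
triples $(q,p',q')$. By \cite[Theorem 1]{S2},
\begin{equation}\label{measure}
d\lambda_p=\frac{2s\sigma}{p^0}\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,
\frac{dq}{q^0}\frac{dp'}{p'^0}\frac{dq'}{q'^0}.
\end{equation}
Since $\sin\theta=\sin(\pi-\theta)$, the measure $d\lambda_p$ is invariant
under $p'\leftrightarrow q'$. The measure $d\lambda_p\,dp$ is also invariant
under $p\leftrightarrow q$ and under $(p,q)\leftrightarrow(p',q')$.
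Symmetrization then gives
\begin{equation}\label{cons}
\int_{\R^3}Q(F)\,(1,p^\mu)\,dp=0.
\end{equation}

\subsection{Global equilibria}
Fix $a>0$ and $c\in\R$, with $c>-a$ for bosons, and put
\[
m=\frac1{e^{ap^0+c}-\tau},\qquad M=\sqrt{m+\tau m^2},\qquad\rho=e^{-ap^0/4}.
\]
The formula $M=e^{-(ap^0+c)/2}/(1-\tau e^{-ap^0-c})$ and the conservation of
energy show that
\begin{equation}\label{M}
M\approx m/M\approx\rho^2,\qquad M'M'_*\approx MM_*.
\end{equation}
Following \cite{BJY}, we write $F=m+Mf$. Then \eqref{RQBE} becomes
\begin{equation}\label{pert}
\partial_tf+\tr f+Lf=\Gamma(f),\qquad f(0)=f_0.
\end{equation}
The linear operator $L=\nu-K$ is computed in Section \ref{sec:lin}, and
$\nu\approx\sqrt{p^0}$ is the collision frequency. Our $\Gamma$ contains both
the quadratic and the cubic terms; it is $\Gamma+T$ in \cite{BJY}.

\subsection{Spaces}
The norm and the inner product of $L^2_p$ are $|\cdot|_2$ and
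$\langle\cdot,\cdot\rangle$. The spaces $L^2_\nu$ and $L^2_{1/\nu}$ have the
norms $|f|_\nu=|\nu^{1/2}f|_2$ and $|f|_{1/\nu}=|\nu^{-1/2}f|_2$. Their
counterparts on $\T^3\times\R^3$ are written $\|\cdot\|$, $(\cdot,\cdot)$,
$\|\cdot\|_\nu$ and $\|\cdot\|_{1/\nu}$. Let $P$ be the orthogonal projection
of $L^2_p$ onto
\[
\cN=\operatorname{span}\{M,\,p^1M,\,p^2M,\,p^3M,\,p^0M\}.
\]
A function $f(x,p)$ has \emph{zero moments} if $(f,\psi)=0$ for all
$\psi\in\cN$. With
$\partial^\alpha=\partial_t^{\alpha_0}\partial_{x_1}^{\alpha_1}
\partial_{x_2}^{\alpha_2}\partial_{x_3}^{\alpha_3}$, the energy is
\[
\E(f(t))=\sum_{|\alpha|\le N}\Big(\frac12\|\partial^\alpha f(t)\|^2
+\int_0^t\|\partial^\alpha f(t')\|_\nu^2\,dt'\Big).
\]
As usual, the time derivatives $f_j=\partial_t^jf_0$ occurring in
$\E(f_0)=\frac12\sum_{|\alpha|\le N}\|\partial^\alpha f_0\|^2$ are read off
from the equation:
\begin{equation}\label{jets}
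f_{j+1}=-(\tr+L)f_j+\Gamma^{(j)},\qquad0\le j<N,
\end{equation}
where $\Gamma^{(j)}$ is the Leibniz expansion of $\partial_t^j\Gamma(f)$ with
each $\partial_t^if$ replaced by $f_i$.

\subsection{Main results}
Let $\cI=[0,\infty)$ for bosons and $\cI=[0,1]$ for fermions.

\begin{theorem}\label{main}
Let $N\ge3$ and $\kappa>1$. There are $\delta,\epsilon,C>0$ with the following
property. Suppose that $F_0=m+Mf_0$ takes its values in $\cI$, that
\begin{equation}\label{assumption}
\int_{\T^3\times\R^3}(F_0-m)\,(1,p^\mu)\,dx\,dp=0,
\end{equation}
and that $\E(f_0)\le\delta$. Then \eqref{pert} has a global solution with
$\partial^\alpha f\in C([0,\infty);L^2_{x,p})$ for $|\alpha|\le N$. It is the
only solution whose energy is locally bounded in time. Moreover:
\begin{enumerate}
\item $F=m+Mf$ takes its values in $\cI$.
\item $\sup_{t\ge0}\E(f(t))\le C\E(f_0)$.
\item $\sum_{|\alpha|\le N}\|\partial^\alpha f(t)\|^2\le
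Ce^{-\epsilon t}\E(f_0)$.
\item If $\bar f_0$ satisfies the same hypotheses and $\bar f$ is the
corresponding solution, then
\[
\|f(t)-\bar f(t)\|\le\kappa\,e^{-\epsilon t}\|f_0-\bar f_0\|.
\]
\end{enumerate}
\end{theorem}

By the Sobolev embedding the solution is classical, that is, $C^1$ in $(x,t)$
with values in $L^2_p$. Theorem \ref{main} is \cite[Theorem 1.1]{BJY}, except
that (4) is printed there with $\kappa=1$. This correction is necessary, so our
range of $\kappa$ is optimal.

\begin{proposition}\label{sharp}
For every choice of $\delta,\epsilon>0$, statement {\rm(4)} is false with
$\kappa=1$.
\end{proposition}

\subsection{Main difficulties and our strategy}
\subsubsection{Products of incoming and outgoing values}
The quantum factors produce terms containing $f(p)f(p')$. These are the main
obstacle in \cite{BJY}. We stay in the given frame, fix $p$ and $p'$, and use
the energies $q^0,q'^0$ and an azimuth as coordinates for $q$. The Jacobian
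contributes $|p-p'|^{-1}$, which \eqref{half} cancels. Such coordinates, a
relativistic form of Carleman's representation, are familiar in thermal field
theory; see, for example, \cite{AMY}. The resulting bound also gives the
compactness of $K$. We estimate $Q$ before expanding it around $m$, so the
individual nonlinear terms are never needed.

\subsubsection{The null space of $L$}
Collisions do not damp $Pf$. However, the symbol $\xi_0+\xi\cdot\hat p$ of the
transport operator annihilates no nonzero element of the finite-dimensional
space $\cN$, and so Plancherel's theorem controls $Pf$. This nondegeneracy is
the condition of Shizuta and Kawashima \cite{SK}. The idea of recovering
coercivity after integration in time is due to Guo \cite{G1}; for related
space-time inequalities see \cite{AAMN,DHHM}. The passage from linear decay to
a global solution by contraction goes back to Ukai \cite{U}.

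\subsubsection{The bounds on $F$}
Our iteration need not respect $\cI$. We prove (1) afterwards by comparing $F$
with its nearest point in $\cI$, as in the theory of flow-invariant sets
\cite{B}. The estimate needed for this is the one that gives uniqueness.

\subsection{Outline of the paper}
Section \ref{sec:lin} identifies $L$ and its null space, and Section
\ref{sec:est} contains all the estimates of collision integrals. The linear
problem is solved in Section \ref{sec:linear}. Theorem \ref{main} and
Proposition \ref{sharp} are proved in Section \ref{sec:global}.

\section{Linearization of the collision operator}\label{sec:lin}
The quartic terms in \eqref{Q} cancel, leaving $Q(F)=G(F)-F\,R(F)$ with
\begin{equation}\label{GR}
G(F)=\int F'F'_*(1+\tau F_*)\dl,\qquad
R(F)=\int\big(F_*+\tau F_*F'+\tau F_*F'_*-\tau F'F'_*\big)\dl.
\end{equation}
Put $\cQ(f)=M^{-1}Q(m+Mf)$ and $D\phi=\phi+\phi_*-\phi'-\phi'_*$. For
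$f\in L^2_\nu$, the integrals in this section and in \eqref{cons} converge
absolutely. This follows from the bounds in the proofs of Lemmas \ref{nuK} and
\ref{nonlin}, which use only the explicit integrands.

\begin{proposition}\label{linearization}
We have $\cQ(f)=-Lf+\Gamma(f)$, where $\Gamma$ is the sum of a quadratic and a
cubic term, and $L=\nu-K$ with
\[
\nu=\frac1M\int M_*M'M'_*\dl,\qquad
Kf=\int\big(2M_*M'_*f'-M'M'_*f_*\big)\dl.
\]
For $f,h\in L^2_\nu$,
\begin{equation}\label{form}
\langle Lf,h\rangle=\frac14\iint MM_*M'M'_*\,D(f/M)\,D(h/M)\dl\,dp.
\end{equation}
In particular, $L$ is symmetric, nonnegative and zero on $\cN$, and both $Lf$
and $\Gamma(f)$ are orthogonal to $\cN$.
\end{proposition}

\begin{proof}
With $H=F/(1+\tau F)$, the bracket in \eqref{Q} equals
\[
(1+\tau F)(1+\tau F_*)(1+\tau F')(1+\tau F'_*)\,(H'H'_*-HH_*).
\]
At $F=m$ we have $H=e^{-ap^0-c}$. The two terms of the bracket are then equal,
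hence equal to their geometric mean $MM_*M'M'_*$. The derivative of $\log H$ at
$m$ in the direction $Mf$ is $f/M$. So the bracket, a cubic polynomial in the
four values of $f$, has no constant term, and its linear part is
$-MM_*M'M'_*D(f/M)$. With the symmetry $p'\leftrightarrow q'$, this gives $\nu$
and $K$. The symmetries of $d\lambda_p\,dp$ give \eqref{form}. The last
assertions follow from \eqref{form} and \eqref{cons}.
\end{proof}

The next lemma is classical, and we include a proof for completeness. It is a
weak form of Boltzmann's argument, which Cercignani and Kremer \cite{CK}
adapted to the relativistic case.

\begin{lemma}\label{null}
If $f\in L^2_\nu$ and $\langle Lf,f\rangle=0$, then $f\in\cN$.
\end{lemma}

\begin{proof}
Let $\phi\in L^2_{\rm loc}$ be a Borel representative of $f/M$. By
\eqref{form} and Fubini's theorem, there is a $w$ such that $D\phi=0$ for
almost every $(p,q)$. By \eqref{com}, $\phi(p)+\phi(q)$ is then almost
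everywhere a function of $p^\mu+q^\mu$. The three components of
$(\hat p-\hat q)\times(\nabla_p-\nabla_q)$ are smooth bounded vector fields
which annihilate $p^\mu+q^\mu$. Their flows therefore preserve
$\phi(p)+\phi(q)$, and so
\begin{equation}\label{cross}
(\hat p-\hat q)\times\big(\nabla\phi(p)-\nabla\phi(q)\big)=0
\quad\text{in }\mathcal D'(\R^6).
\end{equation}
As $1,\hat q^1,\hat q^2,\hat q^3$ are linearly independent, there are
$\chi_j\in C_c^\infty$ with $\int\chi_j\,dq=0$ and $\int\hat q\chi_j\,dq=e_j$.
Testing \eqref{cross} in $q$ against $\chi_j$ shows that
$e_j\times\nabla\phi(p)$ is an affine function of $\hat p$, for $j=1,2,3$. Thus
$\nabla\phi=b+A\hat p$ for a constant vector $b$ and a constant matrix $A$. Now
\eqref{cross} says that $z\times Az=0$ for $|z|<2$, so $A$ is a scalar. Since
$\hat p=\nabla p^0$, the function $\phi$ is a combination of $1$, $p$ and $p^0$.
\end{proof}

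\section{Estimates of the linear and the nonlinear terms}\label{sec:est}
Everything in this section follows from three bounds.

\begin{lemma}\label{three}
For every measurable $u\ge0$ and all $p,q$,
\begin{align}
\int\rho_*u_*\dl&\le C\sqrt{p^0}\int_{\R^3}u(z)\,dz,\label{b1}\\
\int\rho_*u'\dl=\int\rho_*u'_*\dl&\le C\int_{\R^3}u(z)\,\frac{dz}{z^0},
\label{b2}\\
\int_{\Sph}\vm\sigma\sqrt{p'^0}\,\rho'_*\,dw&\le C.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sg}, $\vm\sigma\le8\sqrt{p^0q^0}$. This gives \eqref{b1}.

The equality in \eqref{b2} is the symmetry $p'\leftrightarrow q'$. For the
inequality, integrate out $q'$ in \eqref{measure}, so that $q'=q+k$ with
$k=p-p'$. We may assume $k\ne0$, since otherwise $\sigma=0$. The argument of
the remaining delta function then has the nonzero $q$-gradient
$\hat q-\hat q'$, and we may integrate in $q$ first. By \eqref{sg} and
\eqref{half}, $2s\sigma/p^0\le16q^0|k|$. Hence
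\[
\int\rho_*u'\dl\le16\int_{\R^3}u(p')\frac{dp'}{p'^0}
\int_{\R^3}q^0\rho(q)\,\delta(p^0+q^0-p'^0-q'^0)\,\frac{|k|\,dq}{q^0q'^0}.
\]
Let $(z,y,\varphi)$ be cylindrical coordinates for $q$, with $z$ along $k$ and
$y$ the distance to the axis. Then
\[
(q^0)^2=1+z^2+y^2,\qquad(q'^0)^2=(q^0)^2+2|k|z+|k|^2.
\]
So $(z,y)\mapsto(q^0,q'^0)$ is injective, with Jacobian of modulus
$|k|y/(q^0q'^0)$. In other words,
\[
\frac{|k|\,dq}{q^0q'^0}=dq^0\,dq'^0\,d\varphi.
\]
The inner integral is thus at most
$2\pi\int_1^\infty q^0e^{-aq^0/4}\,dq^0$, which proves \eqref{b2}.

Finally, let $E=p^0+q^0$. From $\vm\sigma\le8\sqrt{p'^0q'^0}$ and $p'^0\le E$,
the integrand in \eqref{b3} is at most $CEe^{-aq'^0/8}$. By \eqref{com},
$q'^0\ge E(1-|z|)/2$, where now $z$ is the cosine of the angle between $w$ and
$p+q$ (any axis will do if $p+q=0$). The integral is therefore at most
$CE\int_0^1e^{-aE(1-z)/16}\,dz\le C$.
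\end{proof}

\subsection{Estimates of the linear terms}
\begin{lemma}\label{nuK}
We have $\nu\approx\sqrt{p^0}$, and $K$ is compact on $L^2_p$. In particular,
\[
|f|_{1/\nu}\le C|f|_2\le C|f|_\nu,\qquad|Lf|_{1/\nu}\le C|(I-P)f|_\nu.
\]
\end{lemma}

\begin{proof}
By \eqref{M},
\[
\nu\approx\int\rho_*^4\dl=\pi^2\int_{\R^3}\frac{g^2\sqrt s}{p^0q^0}\,
e^{-aq^0}\,dq.
\]
The upper bound follows from \eqref{sg}. For the lower bound, keep only the set
$\{1\le|q|\le2,\ p\cdot q\le0\}$, on which $s\ge g^2\ge p^0/2$.

Since $|p-p'|=|q-q'|\le q^0+q'^0$ and $|p-q|\le p^0+q^0$, we get from \eqref{M}
and \eqref{sg} that
\[
M_*M'_*\le C\rho_*\,e^{-a|p-p'|/4},\qquad
\vm\sigma M'M'_*\le\frac C{q^0}\,e^{-a|p-q|/4}.
\]
By \eqref{b2}, applied for each fixed $p$, it follows that $K$ is an integral
operator whose kernel is bounded in modulus by $Ce^{-a|p-q|/4}/q^0$. The part
of the kernel with $q^0\le b$ is square integrable. By Young's inequality, the
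rest defines an operator of norm at most $C/b$. So $K$ is a norm limit of
Hilbert--Schmidt operators. For the last inequality, recall that $LP=0$.
\end{proof}

\begin{lemma}\label{gap}
For $f\in L^2_\nu$, we have $|(I-P)f|_\nu^2\le C\langle Lf,f\rangle$.
\end{lemma}

\begin{proof}
We use the standard compactness argument. If the claim fails, there are
$h_n\perp\cN$ with $|h_n|_\nu=1$ and $\langle Lh_n,h_n\rangle\to0$. Along a
subsequence, $h_n\rightharpoonup h$ in $L^2_\nu$. Then $h\perp\cN$, and
$\langle Kh,h\rangle=1$ because $K$ is compact. Hence
$\langle Lh,h\rangle=|h|_\nu^2-1\le0$. Lemma \ref{null} gives $h=0$, a
contradiction.
\end{proof}

\subsection{Estimates of the nonlinear terms}
\begin{lemma}\label{nonlin}
We have $\Gamma(f)=\Gamma_2(f,f)+\Gamma_3(f,f,f)$, where
\[
\Gamma_n(h_1,\dots,h_n)=G_n(h_1,\dots,h_n)+h_1R_n(h_2,\dots,h_n)
\]
and the multilinear maps $G_n,R_n$ satisfy
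\begin{equation}\label{GnRn}
|G_n(h_1,\dots,h_n)|_2\le C\prod_{i=1}^n|h_i|_2,\qquad
|R_n(h_2,\dots,h_n)(p)|\le C\nu(p)\prod_{i=2}^n|h_i|_2.
\end{equation}
Consequently,
\begin{equation}\label{Gamman}
|\Gamma_n(h_1,\dots,h_n)|_{1/\nu}\le C|h_1|_\nu\prod_{i=2}^n|h_i|_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=Mu$ in \eqref{GR}, and regard each monomial as a multilinear map of its
factors $u$. By \eqref{M}, each monomial of $R(F)$ is bounded by
\[
C\int\rho_*|u_1(z_1)u_2(z_2)|\dl,\qquad z_1,z_2\in\{q,p',q'\},
\]
where $u_1(z_1)=\rho(q)$ for the linear one. By the Cauchy--Schwarz inequality,
\eqref{b1} and \eqref{b2}, this is at most $C\nu(p)|u_1|_2|u_2|_2$.

Likewise, both monomials of $M^{-1}G(F)$ are bounded by a multiple of
\[
J(p)=\int\rho_*|u_1(q)u_2(p')u_3(q')|\dl,
\]
where $u_1=\rho$ for the quadratic one. We apply the Cauchy--Schwarz inequality
with \eqref{b1}, exchange $(p,q)$ and $(p',q')$, and use \eqref{b3}:
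\begin{align*}
|J|_2^2&\le C|u_1|_2^2\iint\sqrt{p^0}\,\rho(q)\,u_2(p')^2u_3(q')^2\dl\,dp\\
&=C|u_1|_2^2\iint\sqrt{p'^0}\,\rho(q')\,u_2(p)^2u_3(q)^2\dl\,dp
\le C|u_1|_2^2|u_2|_2^2|u_3|_2^2.
\end{align*}
Now take $u=m/M+f$, so that
\[
\cQ(f)=\big[M^{-1}G(F)-(m/M)R(F)\big]-f\,R(F).
\]
Since $\nu m/M\in L^2_p$, the square bracket is a sum of bounded multilinear
maps on $L^2_p$ evaluated at $u$. Expand in $f$. The terms of degree $n$ in the
bracket define $G_n$, and those of degree $n-1$ in $-R(F)$ define $R_n$.
\end{proof}

\section{The linear problem}\label{sec:linear}
\subsection{Coercivity estimate}
The following inequality takes the place of the moment system.

\begin{lemma}\label{macro}
Let $h\in L^2(\R_t\times\T^3;L^2_\nu)$ have zero moments for almost every $t$.
Then
\[
\int_\R\|Ph\|_\nu^2\,dt\le C\int_\R\Big(\|(I-P)h\|_\nu^2
+\|(\partial_t+\tr)h\|_{1/\nu}^2\Big)\,dt.
\]
\end{lemma}

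\begin{proof}
For $\zeta=(\xi_0,\xi)\in\R^4\setminus\{0\}$, the function
$\ell_\zeta(p)=\xi_0+\xi\cdot\hat p$ is nonzero almost everywhere, and
$|\ell_\zeta|\le2|\zeta|$. So $|\ell_\zeta\psi|_{1/\nu}$ is continuous and
positive on the compact set where $|\zeta|=1$, $\psi\in\cN+i\cN$ and
$|\psi|_\nu=1$. By homogeneity,
$|\zeta||\psi|_\nu\le C|\ell_\zeta\psi|_{1/\nu}$. Taking
$\psi=Pu=u-(I-P)u$, we find
\[
|Pu|_\nu\le C|(I-P)u|_\nu+C|\zeta|^{-1}|\ell_\zeta u|_{1/\nu}
\qquad(u\in L^2_\nu).
\]
Apply this to the Fourier transform $u=\tilde h(\zeta)$ of $h$ in $(t,x)$, where
$\zeta\in\R\times\mathbb Z^3$. If $\xi\ne0$, then $|\zeta|\ge1$. If $\xi=0$,
then $P\tilde h(\zeta)=0$, because $h$ has zero moments. Plancherel's theorem
completes the proof.
\end{proof}

\subsection{Existence and decay}
For a small $\epsilon_0>0$, fixed in the next proposition, let
$X\subset C([0,\infty);L^2_{x,p})$ and $Y$ be the Banach spaces with the norms
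\[
\|f\|_X^2=\sup_{t\ge0}e^{2\epsilon_0t}\|f\|^2
+\int_0^\infty e^{2\epsilon_0t}\|f\|_\nu^2\,dt,\qquad
\|S\|_Y^2=\int_0^\infty e^{2\epsilon_0t}\|S\|_{1/\nu}^2\,dt.
\]

\begin{proposition}\label{linear}
There is $\epsilon_0>0$ such that the following holds. Let $f_0\in L^2_{x,p}$
and $S\in Y$ have zero moments.
\begin{enumerate}
\item The problem $(\partial_t+\tr+L)f=S$, $f(0)=f_0$, has exactly one
distributional solution in $C([0,\infty);L^2_{x,p})$. It satisfies
\begin{gather}
\frac12\frac d{dt}\|f\|^2+(Lf,f)=(S,f),\label{energy}\\
\|f\|_X\le C\big(\|f_0\|+\|S\|_Y\big).\label{decay}
\end{gather}
\item If $\partial_{x_i}f_0\in L^2_{x,p}$ and $\partial_{x_i}S\in Y$, then
$\partial_{x_i}f$ is the solution with data
$(\partial_{x_i}f_0,\partial_{x_i}S)$. If $\partial_tS\in Y$ and
$f_1:=S(0)-(\tr+L)f_0\in L^2_{x,p}$, then $\partial_tf$ is the solution with
data $(f_1,\partial_tS)$. In both cases the new data have zero moments.
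\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $t_1\ge2$. Time integrals and suprema are taken over $[0,t_1]$, and no
constant depends on $t_1$. If $\int\|Z\|_{1/\nu}^2\,dt<\infty$, the solution of
$(\partial_t+\tr+\nu)f=Z$ is
\begin{equation}\label{duhamel}
f(t)=U(t)f_0+\int_0^tU(t-t')Z(t')\,dt',\qquad
U(t)u=e^{-\nu t}u(x-t\hat p,p).
\end{equation}
For almost every $p$ it is continuous in $t$ with values in $L^2_x$, and
\begin{equation}\label{fixedp}
\frac d{dt}\|f\|_{L^2_x}^2+2\nu\|f\|_{L^2_x}^2=2\int_{\T^3}Zf\,dx
\le\nu\|f\|_{L^2_x}^2+\nu^{-1}\|Z\|_{L^2_x}^2.
\end{equation}
Thus $\int\|f\|_\nu^2\,dt<\infty$, and $\sup_t\|f\|_{L^2_x}^2$ is integrable in
$p$. By dominated convergence, $f\in C([0,t_1];L^2_{x,p})$. With $Z=S+Kf$,
\eqref{duhamel} is a Volterra equation in this space, which is uniquely
solvable because $K$ is bounded. Integrating the equality in \eqref{fixedp}
over $p$ gives \eqref{energy}. Testing the equation against $\cN$ shows that
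$f(t)$ has zero moments.

By \eqref{energy} and Lemma \ref{gap},
\[
A:=\sup\|f\|^2+\int\|(I-P)f\|_\nu^2\,dt
\le C\|f_0\|^2+C\int\|S\|_{1/\nu}\|f\|_\nu\,dt.
\]
Let $\chi(t)=\min\{1,t,t_1-t\}$, and extend $h=\chi f$ by zero outside
$[0,t_1]$. Then
\[
(\partial_t+\tr)h=\chi\,(S-Lf)+\dot\chi f.
\]
Both $\dot\chi$ and $1-\chi$ are bounded by $1$ and vanish on $[1,t_1-1]$.
Since $|Pf|_\nu\le C|f|_2$, Lemmas \ref{macro} and \ref{nuK} give
\[
\int\|Pf\|_\nu^2\,dt\le C\sup\|f\|^2+\int\|Ph\|_\nu^2\,dt
\le CA+C\int\|S\|_{1/\nu}^2\,dt.
\]
Combining the two estimates and using Young's inequality, we obtain
\[
\sup\|f\|^2+\int\|f\|_\nu^2\,dt\le C\|f_0\|^2+C\int\|S\|_{1/\nu}^2\,dt.
\]
Apply this to $e^{\epsilon_0t}f$, whose source is
$e^{\epsilon_0t}(S+\epsilon_0f)$. For small $\epsilon_0$, the term
$C\epsilon_0^2\int e^{2\epsilon_0t}\|f\|_{1/\nu}^2\,dt$ is absorbed by the left
side. Letting $t_1\to\infty$ gives \eqref{decay}.

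(2) The new data have zero moments because $x$-derivatives integrate to zero
and $(Lf_0,\psi)=(f_0,L\psi)=0$ for $\psi\in\cN$. The claim on
$\partial_{x_i}f$ follows by applying \eqref{decay} to difference quotients.
Next, let $u$ be the solution with data $(f_1,\partial_tS)$, and put
$v=f_0+\int_0^tu\,dt'$. Integrating the equation of $u$ in time gives
\[
\partial_tv=u=f_1+S(t)-S(0)-(\tr+L)(v-f_0)=S-(\tr+L)v.
\]
By uniqueness $v=f$, so $\partial_tf=u$.
\end{proof}

\section{Global existence}\label{sec:global}
Let $X^j$ and $Y^j$ be the spaces with the norms
$\sum_{|\alpha|\le j}\|\partial^\alpha f\|_X$ and
$\sum_{|\alpha|\le j}\|\partial^\alpha S\|_Y$. We write $r=\sqrt{\E(f_0)}$ and
take $\delta$, hence $r$, small. We use the embedding
$H^2(\T^3)\subset L^\infty(\T^3)$ for functions with values in a Hilbert space.

\subsection{Construction of the solution}
\begin{lemma}\label{product}
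If $\|h\|_{X^N},\|\bar h\|_{X^N}\le\eta\le1$, then
\[
\|\Gamma(h)-\Gamma(\bar h)\|_Y\le C\eta\|h-\bar h\|_X,\qquad
\|\Gamma(h)-\Gamma(\bar h)\|_{Y^N}\le C\eta\|h-\bar h\|_{X^N}.
\]
\end{lemma}

\begin{proof}
In \eqref{Gamman}, take the first factor in $L^2_t$ and the others in
$L^\infty_t$. Take any one factor, say the $i$th, in $L^2_x$ and the others in
$L^\infty_x$. This gives
\[
\|\Gamma_n(h_1,\dots,h_n)\|_Y\le C\|h_i\|_X\prod_{j\ne i}\|h_j\|_{X^2},
\]
and the first claim follows by multilinearity. Since $\nu^{-1}\Gamma_n$ is a
bounded multilinear map on $L^2_p$, the Leibniz rule applies. In each term of
order at most $N$, every factor but one carries at most
$\lfloor N/2\rfloor\le N-2$ derivatives. Choosing the remaining factor as the
$i$th gives the second claim.
\end{proof}

Because $\E$ contains time derivatives, the iteration has to start from a
function with the right derivatives at $t=0$.

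\begin{lemma}\label{start}
There is $h\in X^N$ with $\|h\|_{X^N}\le C_1r$ and $\partial_t^jh(0)=f_j$ for
$0\le j<N$, where $C_1$ does not depend on $f_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{weight}
\|\nu\,\partial^\alpha f_0\|\le Cr\qquad(|\alpha|\le N-1).
\end{equation}
For $b>0$, let
$Z_b=\sum_{|\alpha|\le N-1}\|1_{\{|p|\le b\}}\nu\,\partial^\alpha f_0\|$, which
is finite. By \eqref{jets},
\[
\nu\,\partial^\alpha f_0=-\partial_t\partial^\alpha f_0
-\tr\partial^\alpha f_0+K\partial^\alpha f_0+\partial^\alpha\Gamma(f_0),
\]
with the last term expanded by the Leibniz rule. The linear terms on the right
have norm at most $Cr$. So do the terms containing $G_n$, by \eqref{GnRn} and
the count of derivatives above. The other terms have the form
$\partial^{\beta_1}f_0\,R_n(\partial^{\beta_2}f_0,\dots,\partial^{\beta_n}f_0)$,
and by \eqref{GnRn} their norm on $\{|p|\le b\}$ is at most $CrZ_b$. Indeed, if
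$|\beta_i|\le N-2$ for all $i\ge2$, we take the arguments of $R_n$ in
$L^\infty_x$. Otherwise one argument carries all the derivatives; we take it in
$L^2_x$ and the other factors in $L^\infty_x$, using $2\le N-1$. Thus
$Z_b\le Cr+CrZ_b$. For small $r$, letting $b\to\infty$ gives \eqref{weight}.

Let $\Lambda=(1-\Delta_x)^{1/2}$, let $\chi\in C_c^\infty([0,1))$ equal $1$ near
$0$, and use the usual trace lifting
\[
h(t)=\sum_{j<N}\frac{t^j}{j!}\,\chi(t\Lambda)f_j.
\]
It has the required derivatives at $t=0$. Write
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $|\alpha|\le N$, the $\xi$th Fourier
coefficient of $\partial^\alpha h$ vanishes for $t\ge\langle\xi\rangle^{-1}$ and
is bounded by $C\sum_j\langle\xi\rangle^{N-j}|\widehat{f_j}(\xi,p)|$. Hence
$\partial^\alpha h$ is continuous in $t$ with values in $L^2_{x,p}$, and by the
Cauchy--Schwarz inequality and \eqref{weight},
\[
\|h\|_{X^N}^2\le C\sum_{j<N}\Big(\|\Lambda^{N-j}f_j\|^2
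+\|\Lambda^{N-j}f_j\|\,\|\nu\Lambda^{N-j-1}f_j\|\Big)\le Cr^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence, {\rm(2)} and {\rm(3)}]
Let $\mathcal A$ be the closed affine subspace of those $h\in X^N$ with
$\partial_t^jh(0)=f_j$ for $j<N$. For $h\in\mathcal A$, let $\Phi(h)$ solve the
linear problem with data $(f_0,\Gamma(h))$. These data have zero moments, by
\eqref{assumption} and Proposition \ref{linearization}. The Leibniz rule gives
$\partial_t^j\Gamma(h)|_{t=0}=\Gamma^{(j)}$ for $j<N$. By \eqref{jets} and
repeated use of Proposition \ref{linear}(2), $\partial^\alpha\Phi(h)$ is
therefore the solution with data $(\partial^\alpha f_0,\partial^\alpha\Gamma(h))$
for every $|\alpha|\le N$. In particular, $\Phi(h)\in\mathcal A$. If
$h,\bar h\in\mathcal A$ have norm at most $\eta\le1$, then \eqref{decay} and
Lemma \ref{product} give
\[
\|\Phi(h)\|_{X^N}\le C_0r+C\eta^2,\qquad
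\|\Phi(h)-\Phi(\bar h)\|_{X^N}\le C\eta\|h-\bar h\|_{X^N}.
\]
Take $\eta=(2C_0+C_1)r$. The set $\{h\in\mathcal A:\|h\|_{X^N}\le\eta\}$ is
closed, and it is nonempty by Lemma \ref{start}. For small $\delta$, the map
$\Phi$ is a contraction of this set into itself. Its fixed point $f$ solves
\eqref{pert} and satisfies $\|f\|_{X^N}^2\le C\E(f_0)$. This proves (2), and (3)
for any $\epsilon\le2\epsilon_0$.
\end{proof}

\subsection{Uniqueness and the bounds on $F$}
\begin{lemma}\label{onesided}
There is $\eta_0>0$ such that, if $f,\bar f\in L^2_\nu$, $|f|_2\le\eta_0$ and
$|\bar f|_2\le A$, then
\[
\langle\cQ(f)-\cQ(\bar f),f-\bar f\rangle
\le C_A\big(1+|\bar f|_\nu^2\big)\,|f-\bar f|_2^2.
\]
\end{lemma}

\begin{proof}
Put $u=f-\bar f$, $\mathcal G(f)=Kf+G_2(f,f)+G_3(f,f,f)$ and
$\mathcal R(f)=R_2(f)+R_3(f,f)$. Then
\[
\cQ(f)-\cQ(\bar f)=-\big(\nu-\mathcal R(f)\big)u
+\mathcal G(f)-\mathcal G(\bar f)
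+\bar f\,\big(\mathcal R(f)-\mathcal R(\bar f)\big).
\]
By \eqref{GnRn}, $|\mathcal R(f)|\le\nu/2$ if $\eta_0$ is small, and the inner
product with $u$ is at most
\[
-\tfrac12|u|_\nu^2+C_A|u|_2^2+C_A|\bar f|_\nu|u|_\nu|u|_2.
\]
Young's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: uniqueness and {\rm(1)}]
For small $\delta$, our solution satisfies $\sup_{x,t}|f|_2\le\eta_0$. Suppose
that $\bar f$ is a function such that $\sup_x|\bar f|_2$ is locally bounded in
$t$, $\sup_x|\bar f|_\nu^2$ is locally integrable in $t$, and
\begin{equation}\label{compare}
\frac12\|f(t)-\bar f(t)\|^2\le\int_0^t\big(\cQ(f)-\cQ(\bar f),f-\bar f\big)\,dt'.
\end{equation}
Then $\bar f=f$, by Lemma \ref{onesided} and Gr\"onwall's inequality. We apply
this twice.

First, any solution of \eqref{pert} with locally bounded energy has these
properties, with equality in \eqref{compare}. This proves uniqueness.

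Second, let $\bar F=m+M\bar f$ be the point of $\cI$ nearest to $F$. Since
$m\in\cI$, we have $|\bar f|\le|f|$ pointwise, which gives the two required
bounds. For fixed $p$, $(f-\bar f)^2$ is the squared distance from $f$ to a
fixed interval. It is a $C^1$ function of $f$ with derivative $2(f-\bar f)$, and
it vanishes at $t=0$. The chain rule and integration over $\T^3\times\R^3$ give
\[
\frac12\|f(t)-\bar f(t)\|^2=\int_0^t\big(\cQ(f),f-\bar f\big)\,dt'.
\]
Now $\bar F\ge0$ and $1+\tau\bar F\ge0$ everywhere. Where $F<\bar F$, we have
$\bar F=0$, so $Q(\bar F)\ge0$ by \eqref{Q}. Where $F>\bar F$, we have $\tau=-1$
and $\bar F=1$, so $Q(\bar F)\le0$. Thus $(f-\bar f)\cQ(\bar f)\le0$, and
\eqref{compare} holds. Hence $F=\bar F$, which is (1).
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{main}{\rm(4)}]
The difference $u=f-\bar f$ solves the linear problem with
$u_0=f_0-\bar f_0$ and $S=\Gamma(f)-\Gamma(\bar f)$. By Lemma \ref{product},
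$\|S\|_Y\le C\sqrt\delta\,\|u\|_X$. For small $\delta$, \eqref{decay} then gives
$\|u\|_X\le C_2\|u_0\|$, and so
\[
\|u(t)\|\le C_2e^{-\epsilon_0t}\|u_0\|.
\]
On the other hand, \eqref{energy} and $L\ge0$ give
\[
\|u(t)\|^2\le\|u_0\|^2+2\|S\|_Y\|u\|_X\le(1+C\sqrt\delta)\|u_0\|^2
\le\kappa\|u_0\|^2
\]
once $\delta$ is small in terms of $\kappa$. Choose $\vartheta\in(0,1)$ with
$C_2^\vartheta\le\sqrt\kappa$. Using the first bound for $\|u(t)\|^\vartheta$ and
the second for $\|u(t)\|^{1-\vartheta}$ yields (4) with
$\epsilon=\vartheta\epsilon_0$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take $\bar f_0=0$, so that $\bar f=0$, and $f_0=\eta M\cos x_1$ with $\eta>0$
small. Then $F_0=m+\eta m(1+\tau m)\cos x_1$ takes its values in $\cI$ and
satisfies \eqref{assumption}.

Consider the functions, smooth in $x$, each of whose $x$-derivatives is bounded
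by $M$ times a polynomial in $p^0$. This class contains $m/M$ and $f_0$. By
\eqref{GR}, \eqref{M} and $p'^0,q'^0\le2p^0q^0$, it is preserved by $\tr$, $L$,
$\Gamma_2$ and $\Gamma_3$. So each $f_j$ is a polynomial in $\eta$, without
constant term, whose coefficients lie in this class. Hence $\E(f_0)=O(\eta^2)$,
and Theorem \ref{main} applies for small $\eta$.

Since $f_0(x,\cdot)\in\cN$ for every $x$, Proposition \ref{linearization} gives
\[
\frac12\frac d{dt}\|f\|^2\Big|_{t=0}=-(\tr f_0,f_0)+(\cQ(f_0),f_0)=0.
\]
But $\|f(t)\|\le e^{-\epsilon t}\|f_0\|$ would force this derivative to be at
most $-\epsilon\|f_0\|^2<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} Albritton, D., Armstrong, S., Mourrat, J.-C. and Novack, M.:
Variational methods for the kinetic Fokker--Planck equation.
Anal. PDE {\bf17} (2024), 1953--2010.

\bibitem{AMY} Arnold, P., Moore, G. D. and Yaffe, L. G.:
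Transport coefficients in high temperature gauge theories. I. Leading-log
results. J. High Energy Phys. (2000), no. 11, 001.

\bibitem{BJY} Bae, G.-C., Jang, J. W. and Yun, S.-B.:
The relativistic quantum Boltzmann equation near equilibrium.
Arch. Ration. Mech. Anal. {\bf240} (2021), 1593--1644.
Statements are quoted from arXiv:2012.14213.

\bibitem{B} Brezis, H.: On a characterization of flow-invariant sets.
Comm. Pure Appl. Math. {\bf23} (1970), 261--263.

\bibitem{CK} Cercignani, C., Kremer, G. M.:
On relativistic collisional invariants.
J. Statist. Phys. {\bf96} (1999), 439--445.

\bibitem{DHHM} Dietert, H., H\'erau, F., Hutridurga, H. and Mouhot, C.:
Quantitative geometric control in linear kinetic theory.
arXiv:2209.09340 (2022).

\bibitem{DE} Dudy\'nski, M., Ekiel-Je\.zewska, M. L.:
On the linearized relativistic Boltzmann equation. I. Existence of solutions.
Comm. Math. Phys. {\bf115} (1988), 607--629.

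\bibitem{EMV} Escobedo, M., Mischler, S. and Valle, M. A.:
Entropy maximisation problem for quantum relativistic particles.
Bull. Soc. Math. France {\bf133} (2005), 87--120.

\bibitem{GS} Glassey, R. T., Strauss, W. A.:
Asymptotic stability of the relativistic Maxwellian.
Publ. Res. Inst. Math. Sci. {\bf29} (1993), 301--347.

\bibitem{G1} Guo, Y.: The Vlasov--Poisson--Boltzmann system near Maxwellians.
Comm. Pure Appl. Math. {\bf55} (2002), 1104--1135.

\bibitem{G2} Guo, Y.: The Vlasov--Maxwell--Boltzmann system near Maxwellians.
Invent. Math. {\bf153} (2003), 593--630.

\bibitem{Li} Li, Z.: Existence and uniqueness of solutions to the quantum
Boltzmann equation for soft potentials. arXiv:2112.10357 (2021).

\bibitem{OW} Ouyang, Z., Wu, L.:
On the quantum Boltzmann equation near Maxwellian and vacuum.
arXiv:2102.00657 (2021).

\bibitem{SK} Shizuta, Y., Kawashima, S.:
Systems of equations of hyperbolic-parabolic type with applications to the
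discrete Boltzmann equation. Hokkaido Math. J. {\bf14} (1985), 249--275.

\bibitem{S1} Strain, R. M.:
Asymptotic stability of the relativistic Boltzmann equation for the soft
potentials. Comm. Math. Phys. {\bf300} (2010), 529--597.

\bibitem{S2} Strain, R. M.: Coordinates in the relativistic Boltzmann theory.
Kinet. Relat. Models {\bf4} (2011), 345--359; arXiv:1011.5093. The statements
used are the center of momentum reduction and its corollary for the boost
matrix, numbered Theorem 2 and Corollary 3 in the arXiv version.

\bibitem{U} Ukai, S.: On the existence of global solutions of mixed problem for
non-linear Boltzmann equation. Proc. Japan Acad. {\bf50} (1974), 179--184.

\end{thebibliography}
\end{document}
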